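\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{proposition*}{Proposition}

\DeclareMathOperator{\FP}{FP}

\begin{document}

\title{A short proof of Schur's theorem for non-commuting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders showed that in any $k$-colouring of a finite group $G$ there are at least $c_k|G|^2$ pairs $(x,y)$ for which $(x,y,xy,yx)$ is monochromatic. We give a short proof which uses only averaging and the pigeonhole principle, and which improves the bound on $c_k^{-1}$ from wowzer-type to tower-type.
\end{abstract}

\maketitle

\section{Introduction}

Schur \cite{schur} proved that however the natural numbers are finitely coloured, some triple $(x,y,x+y)$ is monochromatic. In a non-Abelian group two elements have two products, and Sanders \cite[Theorem 1.2]{sanders} showed that in finite groups one may ask for both.
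\begin{theorem}\label{thm.main}
For each $k \in \mathbb{N}$ there is $c_k>0$ with the following property. If a finite group $G$ is covered by at most $k$ sets, then one of them, $A$ say, has $(x,y,xy,yx) \in A^4$ for at least $c_k|G|^2$ pairs $(x,y) \in G^2$.
\end{theorem}
The aim of this note is to give an elementary and self-contained proof, which is in \S\ref{sec.main}. It shows that one can take $c_k^{-1} \leq T(O(k!^2))$, where $T(h)$ is a tower of $2$s of height $h$. The argument of \cite{sanders} gives a wowzer-type bound, that is, an iterated tower.

Whether any of these pairs have $xy \neq yx$ depends on the \textbf{commuting probability}
\begin{equation*}
c(G):=|G|^{-2}\,|\{(x,y) \in G^2 : xy=yx\}|.
\end{equation*}
When this is large, a few colours suffice to exclude all non-commuting pairs. In \S\ref{sec.col} we prove the following, which replaces the bound $\exp((2+o(1))\epsilon^{-1}\log \epsilon^{-1})$ of \cite[Proposition 1.3]{sanders} by a polynomial.
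\begin{proposition}\label{prop.col}
A finite group $G$ with $c(G) \geq \epsilon>0$ can be covered by at most $18\epsilon^{-4}$ sets, none of which contains $x$, $y$, $xy$ and $yx$ with $xy \neq yx$.
\end{proposition}
For $G$ finite and non-Abelian, the \textbf{non-commuting Schur number} $k(G)$ is the largest $k$ for which there is no such cover by at most $k$ sets. The two results above recover Sanders' description of when it is large.
\begin{theorem}
A sequence $(G_n)_n$ of finite non-Abelian groups has $k(G_n) \rightarrow \infty$ if and only if it has $c(G_n) \rightarrow 0$.
\end{theorem}
\begin{proof}
If $c(G)<c_k$ then the pairs provided by Theorem \ref{thm.main} are too numerous to all commute, so $k(G) \geq k$. In the other direction, Proposition \ref{prop.col} gives $k(G)<18c(G)^{-4}$.
\end{proof}

We end the introduction with the earlier work on which this note draws. The pattern $(x,y,xy,yx)$ was studied by Bergelson and McCutcheon \cite{bm98,bm07} in infinite amenable groups, and by Bergelson and Tao \cite{bt} in finite quasirandom groups. These papers, like \cite{sanders}, go through a density theorem for the pattern $(x,xy,yx)$. In \cite{sanders} that comes from Solymosi's corners theorem for groups \cite{solymosi}, and hence from the triangle removal lemma.

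The closest work to ours is that of Bowen \cite{bowen}, who gave the first proof avoiding such a density theorem. It is written for infinite amenable groups, and he notes that it adapts to finite ones. He combines Hindman's theorem with a construction of `colour switching trees' to treat a class of quasirandom colourings, and then reduces the general case to that class. We share with his colour focusing argument the use of iterated Poincar\'e recurrence along finite products, and the observation that successive recurrence times for left multiplication can be composed. The difference is that we make no attempt to control the colour of $y$ while using recurrence. We first arrange that $yx$ has the colour of $x$ for a whole family of pairs $(x,y)$, and only then apply Schur's original argument within that family. No trees or case distinctions are then needed.

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

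Throughout, $G$ is a finite group, $[n]:=\{1,\dots,n\}$, and $\mu$ denotes density in whichever power of $G$ is being considered. For $t \in G^n$ and $I \subset [n]$ we write $t_I$ for the product of the $t_i$ with $i \in I$, taken in increasing order of $i$ (so $t_\emptyset=1_G$), and we put
\begin{equation*}
\FP(t):=\{t_I : \emptyset \neq I \subset [n]\}.
\end{equation*}
If $t$ is uniformly random then products $t_I$ over disjoint non-empty sets $I$ are independent and uniform on $G$. We write $I<J$ if every element of $I$ is less than every element of $J$.

We begin with a standard iteration of Poincar\'e recurrence, in the manner of Hilbert's cube lemma; compare \cite[Proposition 2.5]{bergelson} and \cite[\S2.1]{bowen}.
\begin{lemma}\label{lem.cube}
Suppose that $B \geq 2$ and $d \geq 0$ are integers, $F \subset G$ has $\mu(F) \geq 2/B$, and $t \in G^N$ with $N \geq dB^{2^d}$. Then there are $z \in F$ and $s \in G^d$ with $\FP(s) \subset \FP(t)$ and $\FP(s)z \subset F$.
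\end{lemma}
\begin{proof}
We induct on $d$, the case $d=0$ being trivial. The sets $F_a:=t_1\cdots t_aF$ for $a \in [B]$ satisfy
\begin{equation*}
1 \geq \mu(F_1 \cup \dots \cup F_B) \geq 2-\sum_{a<b}\mu(F_a \cap F_b),
\end{equation*}
so $\mu(F_a \cap F_b) \geq 2/B^2$ for some $a<b$. Put $s_1:=t_{a+1}\cdots t_b$. The set $F':=F \cap s_1^{-1}F$ is a translate of $F_a \cap F_b$, so the inductive hypothesis applies to $B^2$, $F'$ and $(t_{B+1},\dots,t_N)$; let it give $z \in F'$ and $(s_2,\dots,s_d)$. Every element of $\FP(s)$ is $s_1$, $y$ or $s_1y$ for some $y \in \FP(s_2,\dots,s_d)$. Each of these is in $\FP(t)$, and each takes $z$ into $F$ because $z,yz \in F'$.
\end{proof}

The next lemma takes the place of the corners theorem. For $m=2$ it finds points $(g_1,g_2)$, $(yg_1,g_2)$ and $(*,yg_2)$ in a dense set, which is a skew corner in the sense of Pratt \cite{pratt}. Leaving the starred entry free is what allows us to choose the coordinates one at a time.
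\begin{lemma}\label{lem.skew}
For $m \geq 0$ and $\alpha \in (0,1]$ there is $N=N(m,\alpha)$ such that the following holds. If $\Omega \subset G^m$ has $\mu(\Omega) \geq \alpha$ and $t \in G^N$, then there are $g \in \Omega$ and $y \in \FP(t)$ such that, for every $a \in [m]$, some element of $\Omega$ ends in $(yg_a,g_{a+1},\dots,g_m)$.
\end{lemma}
\begin{proof}
We induct on $m$, starting with $N(0,\alpha):=1$. For $m \geq 1$ put
\begin{equation}\label{eqn.N}
N(m,\alpha):=dB^{2^d} \text{ where } d:=N(m-1,\alpha/2) \text{ and } B:=\lceil 4/\alpha\rceil.
\end{equation}
Write $\Omega_z:=\{w \in G^{m-1}:(w,z) \in \Omega\}$ and $F:=\{z \in G: \mu(\Omega_z) \geq \alpha/2\}$, so that $\mu(F) \geq \alpha/2$ by averaging. Lemma \ref{lem.cube} gives $g_m \in F$ and $s \in G^d$ with $\FP(s) \subset \FP(t)$ and $\FP(s)g_m \subset F$. The inductive hypothesis applied to $\Omega_{g_m}$ and $s$ gives $(g_1,\dots,g_{m-1}) \in \Omega_{g_m}$ and $y \in \FP(s)$ for which the conclusion holds when $a<m$. It holds when $a=m$ because $yg_m \in F$, so that $\Omega_{yg_m}$ is non-empty.
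\end{proof}

Given a colouring $\chi:G \rightarrow [k]$, we call $g \in G^n$ \textbf{absorbing} if
\begin{equation*}
\chi(g_Jg_I)=\chi(g_I) \text{ for all } I,J \subset [n] \text{ with } \emptyset \neq I<J.
\end{equation*}
\begin{proposition}\label{prop.abs}
For $k,n \in \mathbb{N}$ there is $\delta_n>0$, depending only on $k$ and $n$, such that for every $\chi:G \rightarrow [k]$ the absorbing elements of $G^n$ have density at least $\delta_n$.
\end{proposition}
\begin{proof}
We induct on $n$, starting with $\delta_1:=1$. Given $\delta_n$, put
\begin{equation}\label{eqn.delta}
\alpha:=\tfrac{1}{2}\delta_nk^{-2^n}, \quad N:=N(n,\alpha) \quad \text{and} \quad \delta_{n+1}:=2^{-N-1}\delta_n.
\end{equation}
Fix $t \in G^N$, and let $W$ be the set of absorbing $g \in G^n$ for which there is no $y \in \FP(t)$ making $(g,y)$ absorbing. We claim that $\mu(W)<\delta_n/2$.

If not, then by the pigeonhole principle there is $\Omega \subset W$ with $\mu(\Omega) \geq \alpha$ on which each of the $2^n$ functions $g \mapsto \chi(g_I)$ is constant. Take $g \in \Omega$ and $y \in \FP(t)$ from Lemma \ref{lem.skew}. Suppose that $I,J \subset [n]$ have $\emptyset \neq I<J$, let $a:=\min I$, and let $h \in \Omega$ end in $(yg_a,g_{a+1},\dots,g_n)$. Then $h_I=yg_I$ and $h_J=g_J$, and so
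\begin{equation*}
\chi(g_Jy\,g_I)=\chi(h_Jh_I)=\chi(h_I)=\chi(g_I),
\end{equation*}
where the second equality holds since $h$ is absorbing, and the third since $g,h \in \Omega$. As $g$ is absorbing, these are the only conditions needed for $(g,y)$ to be absorbing. This contradicts $g \in W$ and proves the claim.

Thus for every $t \in G^N$, a proportion at least $\delta_n/2$ of the $g \in G^n$ have $(g,t_I)$ absorbing for some non-empty $I \subset [N]$. Now take $g$ and $t$ to be independent and uniform. For some fixed non-empty $I$ the tuple $(g,t_I)$ is absorbing with probability at least $2^{-N}\delta_n/2=\delta_{n+1}$, and this tuple is uniform on $G^{n+1}$.
\end{proof}

It remains to run Schur's argument. Recall that any $k$-colouring of the edges of the complete graph on $3\cdot k!$ vertices has a monochromatic triangle. (For $k \geq 2$, some $3\cdot(k-1)!$ edges at a given vertex share a colour. Either that colour appears between their other ends, or we may induct on $k$.)
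\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\chi:G \rightarrow [k]$ assign to each element the index of a set in the cover containing it, and put $n:=3\cdot k!$. Given an absorbing $g \in G^n$, colour each pair $a<b$ in $[n]$ by $\chi(g_a\cdots g_{b-1})$, and let $a<b<e$ be a monochromatic triangle. Then
\begin{equation*}
x:=g_a\cdots g_{b-1} \quad \text{and} \quad y:=g_b\cdots g_{e-1}
\end{equation*}
have $\chi(x)=\chi(y)=\chi(xy)$, and $\chi(yx)=\chi(x)$ because $g$ is absorbing.

By Proposition \ref{prop.abs}, some one choice of $(a,b,e)$ and of the colour arises in this way for a proportion at least $c_k:=\delta_n/(kn^3)$ of all $g \in G^n$. For that choice $(x,y)$ is uniform on $G^2$ when $g$ is uniform on $G^n$, and the theorem follows.
\end{proof}

To read off the bound, keep $n=3\cdot k!$ and suppose that $m<n$ and $\delta_m^{-1} \leq T(h)$ with $h \geq n$. In computing $\delta_{m+1}$ from (\ref{eqn.delta}) we use (\ref{eqn.N}) $m$ times, always with $B \leq T(h+O(1))$, and each use adds $O(1)$ to the height of the tower. Hence $\delta_{m+1}^{-1} \leq T(h+O(m))$, and so $c_k^{-1} \leq T(O(n^2))=T(O(k!^2))$.

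Longer patterns need no more recurrence. The finite unions form of Hindman's theorem \cite{hindman} implies that for $n$ large in terms of $k$ and $r$, any $k$-colouring of the non-empty subsets of $[n]$ admits non-empty sets $I_1<\dots<I_r$ all of whose non-empty unions have the same colour. Apply this to $I \mapsto \chi(g_I)$ in the last proof and put $x_i:=g_{I_i}$. We obtain a proportion at least $c_{k,r}>0$ of $x \in G^r$ for which all the products $x_Jx_I$ with $\emptyset \neq I<J$ (allowing $J=\emptyset$) lie in one set of the cover. For $r=3$ these are twelve of the fifteen products without repeated factors, and they include the ten found by Bowen \cite{bowen} in the amenable setting.

\section{Proof of Proposition \ref{prop.col}}\label{sec.col}

As in \cite{sanders}, which follows Neumann \cite{neumann}, we start from the elements with small conjugacy classes, and we separate $xy$ from $yx$ by colouring each small class injectively. In \cite{sanders} one then passes to a normal subgroup and colours its cosets. We use Ruzsa's covering argument \cite{ruzsa} instead, and this is the source of the polynomial bound.
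\begin{proposition*}[Proposition \ref{prop.col}]
A finite group $G$ with $c(G) \geq \epsilon>0$ can be covered by at most $18\epsilon^{-4}$ sets, none of which contains $x$, $y$, $xy$ and $yx$ with $xy \neq yx$.
\end{proposition*}
\begin{proof}
Write $x^G$ for the conjugacy class of $x$, and put
\begin{equation*}
X:=\{x \in G: |x^G| \leq 2\epsilon^{-1}\} \quad \text{and} \quad K:=\{x \in G: |x^G| \leq 16\epsilon^{-4}\}.
\end{equation*}
By the orbit-stabiliser theorem $c(G)$ is the average of $|x^G|^{-1}$ over $x \in G$, so $\epsilon \leq \mu(X)+\epsilon/2$ and $\mu(X) \geq \epsilon/2$. Moreover $X=X^{-1}$, and $X^4 \subset K$ since $(xy)^G \subset x^Gy^G$.

Let $g_1X,\dots,g_mX$ be a maximal family of disjoint left translates of $X$, so that $m \leq 2\epsilon^{-1}$. Any translate $gX$ meets one of them, and hence the sets $g_iX^2$ cover $G$. If $x,xy \in g_iX^2$ then $y=x^{-1}(xy) \in X^4 \subset K$. It follows that the $m$ sets $g_iX^2 \setminus K$ cover $G \setminus K$, and that none of them contains a triple $x,y,xy$.

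Finally, $K$ is a union of conjugacy classes of size at most $16\epsilon^{-4}$, so it can be covered by at most $16\epsilon^{-4}$ sets each meeting every class at most once. Since $xy$ and $yx$ are conjugate, they can lie in the same one of these sets only if they are equal. In total we have used at most $2\epsilon^{-1}+16\epsilon^{-4} \leq 18\epsilon^{-4}$ sets.
\end{proof}

\end{document}
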